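\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\ext{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\fm{{\mathfrak m}}
\def\la{\lambda}
\def\de{\delta}
\def\dist{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Restriction for rough perturbations of the saddle]{A Fourier restriction theorem on the critical line for rough perturbations of the hyperbolic paraboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fourier restriction estimates for the perturbed saddle $z=xy+h(y)$ have been obtained beyond the Stein--Tomas exponent $4$ for smooth $h$. On the critical line $1/q'=2/r$ they require in addition a finite type condition. We remove all assumptions on $h$ in the range $r>18/5$: the extension operator of the entire surface maps $L^q(\R^2)$ to $L^r(\R^3)$ on the critical line, with one constant for all measurable $h$. The proof rests on the fact that correlations between parallel lines in physical space turn an extension from the perturbed surface into an extension from the saddle itself, to which trilinear estimates apply.
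\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $S\subset\R^3$ be a compact piece of a smooth surface with non-vanishing Gaussian curvature. Stein's restriction conjecture, in its adjoint form, predicts that
$$
\|\widehat{f\,d\sigma_S}\|_{L^r(\R^3)}\le C\|f\|_{L^q(S)}\qquad\text{if } r>3 \text{ and } 1/q'\ge 2/r .
$$
For $r\ge4$ this is the Stein--Tomas theorem \cite{To}. The strongest of these estimates lie on the \emph{critical line} $1/q'=2/r$.

For the saddle $z=xy$, S. Lee \cite{L} and A. Vargas \cite{V} treated $r>10/3$ off the critical line, and B. Stovall \cite{Sto} reached the line. S. Buschenhenke, D. M\"uller and A. Vargas \cite{BMV1} began the study of the perturbations $z=xy+h(y)$. They proved the estimate for $h(y)=y^3/3$, $r>10/3$ and $1/q'>2/r$, and went on to finite type and flat functions $h$ in \cite{BMV2}, \cite{BMV3}. Off the critical line, all smooth hyperbolic surfaces were then handled for $r>13/4$ in \cite{BMV4} (see also S. Guo and C. Oh \cite{GO}), and for $r>22/7$ by S. Guo, D. Liu and Y. Xi \cite{GLX}, who built on \cite{WW} and \cite{DW}. Recent preprints announce the full range $r>3$ for positive curvature \cite{OAI} and for the unperturbed saddle \cite{Te}.

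Less is known on the critical line. S. Craig and B. Stovall \cite{CS} reach it for $r>22/7$ under a finite type hypothesis, which holds for analytic hyperbolic surfaces. For a general smooth $h$ we know of no published estimate on this line with $r<4$.

Here we allow $h:\R\to\R$ to be any measurable function. Put $e(\theta):=e^{2\pi i\theta}$ and
$$
\ext_h f(\xi):=\int_{\R^2}f(x,y)\,e\big(\xi_1x+\xi_2y+\xi_3(xy+h(y))\big)\,dx\,dy .
$$

\begin{thm}\label{main}
Let $r>18/5$ and $1/q'=2/r$. There is a constant $C_r$ such that
\begin{equation}\label{mainest}
\|\ext_hf\|_{L^r(\R^3)}\le C_r\|f\|_{L^q(\R^2)}
\end{equation}
for every measurable $h:\R\to\R$ and every $f\in L^1\cap L^q(\R^2)$.
\end{thm}

By H\"older's inequality, Stein's conjecture thus holds for $r>18/5$, critical line included, on every smooth surface $z=xy+h(y)$.

\smallskip
\noindent{\bf Remarks.} (a) On the critical line one cannot treat all smooth $h$ without treating all measurable $h$. Indeed, suppose that for some $r$ there is no uniform constant in \eqref{mainest}. Choose $h_n$ and bounded, compactly supported $f_n$ with $\|\ext_{h_n}f_n\|_r>n\|f_n\|_q$. By approximation and Fatou's lemma we may take $h_n\in C_c^\infty$. Affine changes of $y$ and dilations of $x$ preserve the inequality. The former place the $y$-supports of $h_n$ and $f_n$ in $(2^{-n-1},2^{-n})$. The latter shrink the support of $f_n$ into the unit square and multiply $h_n$ by a constant as small as we please. Then $h=\sum h_n$ is a $C^\infty$ function for which the estimate fails on the unit square.

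(b) In view of (a), Stein's conjecture predicts \eqref{mainest} for all $r>3$. We have been unable to prove or disprove this. For the particular function $y^3/3$ our exponent is weaker than those of \cite{BMV1} and \cite{CS}. What is gained is the critical line for every $h$, on the whole surface and with a uniform constant.

\smallskip
We now outline the proof. The surface has no tangent planes, so there are no wave packets. It is ruled, however, and $h$ enters only through the factor $e(\xi_3h(y))$. We expand a bilinear $L^2$ norm as an integral over additive quadruples in $y$ and apply the Cauchy--Schwarz inequality. After this differencing step, in the tradition of Weyl and Gowers \cite{Go}, the factor is absorbed into the data, and we are left with a quadrilinear form on the saddle. Three frequencies of an additive quadruple on the saddle are transversal unless they lie near a line. We can therefore use the trilinear theory of Bennett, Carbery and Tao \cite{BCT} for three factors and a pointwise bound for the fourth.

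This has to be done at the right scale. We find that scale by a stopping time argument and a high--low estimate of the kind used in \cite{GSW}. The passage to linear estimates uses a broad--narrow argument as in \cite{BG}, and sets of constant fibre length as in \cite{V}, \cite{Sto}. The only deep result that we quote is the multilinear Kakeya inequality.

\smallskip
\noindent{\bf Guide to the reader:} Subsection \ref{informal} explains the exponent $18/5$ in a model case. The heart of the proof is Section \ref{bilin}. The hypotheses made there are verified in Section \ref{decomp}, and Section \ref{linear} can be read independently once Theorem \ref{bilinear} is granted.

\smallskip
\noindent\textsc{Convention:} We write $A\lesssim B$ if $A\le CB$, and $A\sim B$ if also $B\lesssim A$. Constants never depend on $h$. For a function $G(s,y)$, the Fourier transform $\hat G(x,y)$ and all convolutions are taken in the first variable.

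\section{Removing the perturbation. Auxiliary estimates}\label{aux}

\subsection{The basic identity, and an informal discussion}\label{informal}
Write $w=(w_1,w_2):=(\xi_1,\xi_3)$, $\eta:=\xi_2$ and $\pi_yw:=w_1+w_2y$. Define
$$
T_hg(w,\eta):=\int g(\pi_yw,y)\,e(\eta y+w_2h(y))\,dy,\qquad XG(w):=\int G(\pi_yw,y)\,dy .
$$
Then $\ext_hf=T_hg$ if $\hat g=f$. For $v\in\R^2$ put
$$
G^v(s,y):=G(s+\pi_yv,y)\,\overline{G(s,y)}\,e(v_2h(y)).
$$
The function $C(w,y):=G(\pi_yw,y)\,e(w_2h(y))$ satisfies
\begin{equation}\label{key}
C(w+v,y)\,\overline{C(w,y)}=G^v(\pi_yw,y).
\end{equation}
In other words, the correlation of $T_hG(w+v,\cdot)$ with $T_hG(w,\cdot)$ is $T_0G^v(w,\cdot)$, an extension from the unperturbed saddle.

The following computation is only heuristic. Suppose that $f$ is bounded on the unit square, and that $g$ has size $R^{-1/2}$ on $|s|\le R$. Consider the region $|w|\le R$. Cauchy--Schwarz and \eqref{key} give
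$$
\|T_hg\|_4^8\lesssim\int_{|v|\lesssim R}\|T_0g^v\|_4^4\,dv .
$$
Here $\|g^v\|_2\lesssim R^{-1/2}$ and $|T_0g^v|\lesssim R^{-1}$. If the trilinear estimate applies to three of the four factors, the right-hand side is about $R^2R^{-3/2}R^{-1}$. Hence $\|T_hg\|_4^4\lesssim R^{-1/4}$. Since $\|T_hg\|_2^2\lesssim R$, the powers of $R$ cancel in $L^{18/5}$.

\subsection{Three elementary facts}
From now on $I_1,I_2\subset[0,4]$ are two non-adjacent intervals of length $1$ with integer endpoints. The map $w\mapsto(\pi_yw,\pi_{y'}w)$ has Jacobian $|y-y'|$. So for $G_i\ge0$ supported in $\R\times I_i$,
\begin{equation}\label{trans}
\int XG_1\,XG_2\,dw\le\|G_1\|_1\|G_2\|_1 .
\end{equation}
Plancherel's theorem, applied in $w_1$ and then in $w_2$, gives
\begin{equation}\label{xray}
\|XG\|_2^2=\iint|\hat G(x,y)|^2\,\frac{dx\,dy}{|x|}.
\end{equation}
Finally, if $g(\cdot,y)$ vanishes for $y$ outside a set of measure $\mu$, then
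\begin{equation}\label{column}
\int|T_hg(w,\eta)|^2d\eta=X|g|^2(w),\qquad |T_hg(w,\eta)|^2\le\mu\,X|g|^2(w).
\end{equation}

\subsection{A trilinear estimate for the saddle}
We use Guth's endpoint form \cite{Gu} of the multilinear Kakeya inequality of \cite{BCT}. Let $\mathbb T_1,\mathbb T_2,\mathbb T_3$ be families of tubes of radius $a$ in $\R^3$ whose unit directions satisfy $|\det(e_1,e_2,e_3)|\ge c>0$ for every choice of one tube from each family. Then, for $c_T\ge0$,
\begin{equation}\label{kakeya}
\int_{\R^3}\prod_{j=1}^3\Big(\sum_{T\in\mathbb T_j}c_T1_T\Big)^{1/2}\lesssim_c a^3\prod_{j=1}^3\Big(\sum_{T\in\mathbb T_j}c_T\Big)^{1/2}.
\end{equation}

\begin{lem}\label{trilinear}
Let $0<\sigma\le1$, $b,\ell>0$, $t_0\in\R$ and $z_0\in\R^2$. Suppose that
$$
U_1,U_2\subset z_0+[-C\sigma b,C\sigma b]\times[-C\sigma,C\sigma],\qquad U_3\subset z_0+[-Cb,Cb]\times[-C,C],
$$
and that $|\det(z_3-z_1,z_2-z_1)|\ge\sigma b/C$ for all $z_j\in U_j$. If $f_j$ is supported in $U_j$, then
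$$
\int\prod_{j=1}^3|\ext_0f_j(\xi)|\,\Big(1+\frac{|\xi_3-t_0|}{\ell}\Big)^{-2}d\xi\lesssim\frac{\log^{C'}(2+b\ell)}{\sigma b^{1/2}}\prod_{j=1}^3\|f_j\|_2,
$$
where $C'$ and the implicit constant depend only on $C$.
\end{lem}

\begin{proof}
By translation invariance it suffices to integrate over $|\xi_3|\le\ell$ and to take $z_0=0$. Rescale $x$ by $\sigma b$ and $y$ by $\sigma$. This produces the factor $(\sigma^2b)^{-1/2}$ and replaces $\ell$ by $\sigma^2b\ell$. Now $U_1,U_2$ lie in a ball of radius $O(1)$ about $0$, the set $U_3$ lies in a ball of radius $O(1/\sigma)$, and the determinant is $\gtrsim1/\sigma$. The normal to the saddle is $(y,x,-1)$. Hence the unit normals to the pieces $\Sigma_j$ above the sets $U_j$ have determinant $\gtrsim1$ in modulus.

We repeat the induction of \cite{BCT}, to make clear that the size of $\Sigma_3$ plays no role. Let $A(R)$ be the best constant in
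$$
\|F_1F_2F_3\|_{L^1(\R^3)}\le A(R)R^{-3/2}\prod\|F_j\|_2
$$
for $F_j$ with Fourier support in the $1/R$-neighborhood of $\Sigma_j$. For $2\le R\le4$ we have $A(R)\lesssim1$, because $\|F_1\|_\infty\lesssim\|F_1\|_2$. Let $R\ge4$. Take a Schwartz function $\psi$ with $\|\psi\|_3=1$ and Fourier support in the ball of radius $1/2$, and put $\psi_\xi:=\psi(R^{-1/2}(\cdot-\xi))$. Then
$$
\|F_1F_2F_3\|_1=R^{-3/2}\int\Big\|\prod\psi_\xi F_j\Big\|_1d\xi\le A(R^{1/2})R^{-9/4}\int\prod\|\psi_\xi F_j\|_2\,d\xi .
$$
Split $F_j=\sum_\theta F_{j,\theta}$ according to frequency cubes $\theta$ of side $R^{-1/2}$. A piece of the saddle of diameter $d$ lies within $d^2$ of each of its tangent planes. So the Fourier support of $F_{j,\theta}$ lies in a box of dimensions comparable to $R^{-1/2}\times R^{-1/2}\times R^{-1}$, whose short side is normal to $\Sigma_j$. Let $\varphi_\theta$ be an $L^1$-normalized weight adapted to the dual box. Orthogonality and the reproducing formula give
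$$
\|\psi_\xi F_j\|_2^2\lesssim R^{3/2}\sum_\theta|F_{j,\theta}|^2*\varphi_\theta(\xi)\lesssim R^{3/2}\sum_{T\in\mathbb T_j}c_T1_T(\xi),\qquad \sum_{T\in\mathbb T_j} c_T\lesssim R^{-2}\|F_j\|_2^2,
$$
with tubes of radius $R^{1/2}$ and length $R$ normal to $\Sigma_j$. By \eqref{kakeya}, $A(R)\lesssim A(R^{1/2})$, and therefore $A(R)\lesssim\log^{C'}R$.

Apply this with $R=4+\sigma^2b\ell$ and $F_j=\varphi(\xi_3/R)\ext_0f_j$, where $\varphi$ is a Schwartz function with Fourier support in $[-1,1]$ and $|\varphi|\ge1$ on $[-1,1]$. Since $\|F_j\|_2\sim R^{1/2}\|f_j\|_2$, the lemma follows.
\end{proof}

\subsection{Two lemmas on cut-offs}
Both lemmas are variants of the square function estimate of Carleson and C\'ordoba for congruent intervals (see \cite{Co}).

Fix $0\le\psi\in C_c^\infty(-1,1)$ with integral $1$. Given $\nu>0$ and an interval $K$, define $G_K$ by
\begin{equation}\label{GK}
\widehat{G_K}:=\hat G\cdot\big(1_K*\nu^{-1}\psi(\cdot/\nu)\big).
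\end{equation}
This is additive in $K$, and the multiplier is supported within $\nu$ of $K$.

\begin{lem}\label{square}
Let $\beta\ge\nu$ be dyadic, $n\ge2$ and $k_\beta(s):=\min(\beta,|s|^{-1})(1+\nu|s|)^{-n}$. Then, summing over dyadic intervals,
$$
\sum_{|K|=\beta}|G_K|^2\lesssim_n\log(2\beta/\nu)\,|G|^2*k_\beta .
$$
\end{lem}

\begin{proof}
For $K=[j\beta,(j+1)\beta)$ we have $G_K(s)=\int G(s-t)\Phi(t)e(j\beta t)\,dt$, where $\Phi$ does not depend on $j$ and $|\Phi|\lesssim k_\beta$. Split the integral into intervals $S$ of length $1/\beta$; on each of them $k_\beta$ is essentially constant. By Minkowski's inequality and Parseval's identity, the $\ell^2$ norm in $j$ is
$$
\lesssim\sum_S\Big(\int_Sk_\beta\Big)^{1/2}\Big(\int_S|G(s-t)|^2k_\beta(t)\,dt\Big)^{1/2}.
$$
Now use Cauchy--Schwarz and $\|k_\beta\|_1\lesssim\log(2\beta/\nu)$.
\end{proof}

\begin{lem}\label{flat}
Let $g\in L^2(\R)$ with $\|g\|_2\le1$ and $|\hat g|\le1$. Let $E$ be a union of dyadic intervals of length $\rho$. Then for every interval $K$ with $|K|\ge1/\rho$,
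$$
\int_K|\widehat{1_Eg}|^2\lesssim\log^2(2+\rho)\,|K| .
$$
\end{lem}

\begin{proof}
Put $g_j:=g1_{[j\rho,(j+1)\rho)}$, so that $\hat g_j(x)=\int\hat g(x-t)\widehat{1_{[0,\rho)}}(t)e(-j\rho t)\,dt$. Periodization and Parseval's identity yield
$$
\sum_j|\hat g_j(x)|^2\lesssim\rho\int_0^{1/\rho}\Big(\sum_{n\in\mathbb Z}\frac{|\hat g(x-t-n/\rho)|}{1+|n|}\Big)^2dt\lesssim\log^2(2+\rho).
$$
Here we used $|\hat g|\le1$ for $|n|\le\rho$, and Cauchy--Schwarz together with $\|g\|_2\le1$ for $|n|>\rho$.

We may assume that $K$ has length $1/\rho$ and center $x_0$. Take a Schwartz function $\Psi\ge1_{[-1,1]}$ with Fourier support in $[-1,1]$. With respect to the weight $\Psi(\rho(x-x_0))$, the functions $\hat g_j$ and $\hat g_{j'}$ are orthogonal when $|j-j'|>2$. The claim follows by integrating the last display against this weight.
\end{proof}

\section{The bilinear estimates. The local argument}\label{bilin}

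Theorem \ref{main} will be deduced from the following estimate for level sets.

\begin{thm}\label{bilinear}
Let $0<\mu\le1$. For $i=1,2$, assume that $|f_i|\le1$, that each set $\{x:f_i(x,y)\ne0\}$ has measure at most $1$, and that $f_i(\cdot,y)=0$ for $y$ outside a subset of $I_i$ of measure at most $\mu$. Then for all $\varepsilon,\la>0$,
$$
\big|\{|\ext_hf_1|>\la,\ |\ext_hf_2|>\la\}\big|\le C_\varepsilon\,\la^{-18/5-\varepsilon}\mu^{8/5}.
$$
\end{thm}

The set is empty unless $\la<\mu$. By \eqref{trans} and \eqref{column} we have
\begin{equation}\label{easy}
\big|\{|\ext_hf_1|>\la,\ |\ext_hf_2|>\la\}\big|\le\la^{-4}\mu^3 .
\end{equation}
In this section and the next we may therefore fix $\varepsilon<1/10$ and assume that $\la$ is small in terms of $\varepsilon$. Let $L\sim\la^{-\varepsilon}$ be a power of $2$. Constants may now depend on $\varepsilon$ unless they are called absolute. We write $A\lessapprox B$ if $A\lesssim L^CB$ with an absolute constant $C$. In particular, every fixed power of $\log(1/\la)$ is $\lessapprox1$.

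Let $p_t(s):=t/(\pi(t^2+s^2))$ be the Poisson kernel, and let $p_0$ be the Dirac mass at $0$. Theorem \ref{bilinear} will be reduced to the following statement.

\begin{thm}[local estimate]\label{local}
Let $\rho$ be dyadic, and let
$$
\la^5\le\rho\le\ell\le\la^{-5},\qquad \la\le\kappa\le1,\qquad\kappa\le m\le2,\qquad\la^5\le D\le\kappa^2 .
$$
Let $V$ be a measurable subset of a square $Q\subset\R^2$ of side $\ell$, let $\Omega$ be the $2\rho$-neighborhood of $V$, and let $H\ge0$ be a function on $\Omega$. Let $g_i$ vanish outside a bounded subset of $\R\times I_i$, with $|g_i|\le1$ and $\|g_i(\cdot,y)\|_2\le1$. Assume the following.
\begin{itemize}
\item[(i)] $\|g_1(\cdot,y)\|_2^2\lesssim m$, and $g_1(\cdot,y)=0$ for $y$ outside a set $Y\subset I_1$ with $m|Y|\lesssim D\ell$.
\item[(ii)] $\int_K|\hat g_1(x,y)|^2dx\lesssim L|K|$ for all $y$ and all intervals $K$ with $|K|\ge1/\rho$.
\item[(iii)] There is an index $i_0$ such that, for all $w\in\Omega$, the set $Y(w)$ of those $y$ for which $\int_{|s-\pi_yw|\le\rho}|g_{i_0}(s,y)|\,ds>0$ has measure $\lesssim L\rho D/\kappa$.
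\item[(iv)] $X(|g_i|^2*p_t)\lesssim D+H$ on $\Omega$, for $i=1,2$ and $0\le t\le\rho$.
\end{itemize}
Then, with $M:=\|g_2\|_2^2$,
$$
\int_{V\times\R}|T_hg_1\,T_hg_2|^2\lessapprox(\kappa/m)^{1/2}D\ell M+(D\ell M)^{1/2}\|H\|_{L^2(\Omega)}+\la^{100}.
$$
\end{thm}

The rest of this section is devoted to its proof.

\subsection{Reduction to the saddle}
Put $\nu:=L/\rho$. Let $\Psi\ge0$ be a Schwartz function on $\R^2$ with integral $1$ and Fourier support in the unit ball. Let $\chi$ be the convolution of $\nu^2\Psi(\nu\,\cdot)$ with the indicator function of the $\rho$-neighborhood of $V$. Then $\chi\ge1/2$ on $V$, the Fourier support of $\chi$ lies in the ball of radius $\nu$, and
\begin{equation}\label{chi}
0\le\chi\lesssim(1_\Omega+\la^{10})\,\omega,\qquad\omega(w):=(1+\dist(w,Q)/\ell)^{-10}.
\end{equation}

Let $n(y):=m$ on $Y$, $n(y):=\|g_2(\cdot,y)\|_2^2$ on $I_2$, and $n(y):=0$ elsewhere. Put $G_i:=n^{-1/4}g_i$, with $G_i:=0$ where $n=0$, and $G:=G_1+G_2$. Then
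\begin{equation}\label{norms}
\int_{I_1}n\lesssim D\ell,\qquad\int_{I_2}n=M,\qquad\|G(\cdot,y)\|_2^4\lesssim n(y),\qquad\|G^v(\cdot,y)\|_2\lesssim1 .
\end{equation}

We consider quadruples $\mathbf y$ with $y_1,y_3\in I_1$, $y_2,y_4\in I_2$ and $y_1+y_2=y_3+y_4$, with the measure $d\mathbf y=dy_1dy_2dy_4$. With $C(w,y)$ as in \eqref{key}, set
$$
\Lambda(\mathbf y):=\int\chi(w)\,C(w,y_1)C(w,y_2)\overline{C(w,y_3)C(w,y_4)}\,dw .
$$
Plancherel's theorem in $\eta$ shows that
$$
\iint\chi\,|T_hg_1T_hg_2|^2\,d\eta\,dw=\int\Lambda(\mathbf y)\prod_{k=1}^4n(y_k)^{1/4}\,d\mathbf y .
$$
For dyadic intervals of equal length, write $J\backsim J'$ if they are not adjacent but have adjacent parents. For dyadic $\sigma$, let $\mathcal R_\sigma$ be the set of quadruples with $(y_2,y_4)\in J\times J'$ for some $J\backsim J'$ of length $\sigma$. These sets partition the quadruples up to a null set, and $\sigma\le|y_2-y_4|\le4\sigma$ on $\mathcal R_\sigma$. Since $\prod n(y_k)^{1/2}\le n(y_1)n(y_4)+n(y_2)n(y_3)$, Cauchy--Schwarz gives
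\begin{equation}\label{CS}
\int_{V\times\R}|T_hg_1T_hg_2|^2\lesssim\sum_\sigma\Big(D\ell M\cdot\sigma\int_{\mathcal R_\sigma}|\Lambda|^2d\mathbf y\Big)^{1/2}.
\end{equation}

Now expand $|\Lambda|^2$ as an integral over pairs $(w+v,w)$ and use \eqref{key}. With $u_1:=T_0G_1^v$ and $u_{2,J}:=T_0(1_J(y)G_2^v)$, we obtain $\int_{\mathcal R_\sigma}|\Lambda|^2=\int\cF_\sigma(v)\,dv$, where
\begin{equation}\label{form}
\cF_\sigma(v):=\sum_{J\backsim J',\ |J|=\sigma}\iint\chi(w)\chi(w+v)\,u_1\,u_{2,J}\,\overline{u_1}\;\overline{u_{2,J'}}\;d\eta\,dw .
\end{equation}
All four factors are extensions from the saddle. The integrals converge absolutely by part (c) of the next lemma.

For an interval $K$ let $\fm_i^v(K):=\int\!\int_K|\widehat{G_i^v}(x,y)|^2dx\,dy$, and let $K^*$ be the concentric dilate of $K$ by a sufficiently large absolute constant.

\begin{lem}\label{averages}
{\rm(a)} For every $v_2$ we have $\int\|G_2^v\|_2^2\,dv_1=M$.

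{\rm(b)} For dyadic $b\ge1/\rho$, summing over dyadic intervals,
$$
\int\sum_{|K|=b}\fm_1^v(K^*)\,\fm_2^v(K^*)\,dv\lesssim\min(1,Lb/m)\,D\ell M .
$$

{\rm(c)} Let $k$ be a finite positive measure on $\R$, $P_i^v:=X(|G_i^v|^2*k)$ and $B\subset\R^2$. Then
$$
\iint\big(1_B(w)+1_B(w+v)\big)P_1^v(w)P_2^v(w)\,dw\,dv\lesssim\int_BX(|g_1|^2*k)\,X(|g_2|^2*k).
$$
\end{lem}

\begin{proof}
Part (a) is Fubini's theorem.

For (b), fix $y\in I_1$ and $y'\in I_2$, and use $t=\pi_yv$, $t'=\pi_{y'}v$ as variables. The Jacobian is at least $1$. By Plancherel's theorem,
$$
\int\Big|\int G(s+t,y)\overline{G(s,y)}e(-sx)\,ds\Big|^2dt=\int|\hat G(x+x',y)|^2|\hat G(x',y)|^2dx'=:\alpha_y(x).
$$
Hence the left-hand side of (b) is at most $\int_Y\int_{I_2}\sum_K(\int_{K^*}\alpha_y)(\int_{K^*}\alpha_{y'})\,dy'dy$. Now $\int\alpha_{y'}=n(y')$, while $\int_{K^*}\alpha_y\lesssim\min(m,Lb)$ by (i) and (ii). This gives (b).

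For (c), note that
$$
P_i^v(w)=\iint|G_i(\pi_yw-t,y)|^2\,|G_i(\pi_y(w+v)-t,y)|^2\,dk(t)\,dy
$$
is symmetric in $w$ and $w+v$. Integrate first over the point which is not restricted to $B$, by the same change of variables, and use $|G(s,y)|^2\|G(\cdot,y)\|_2^2\lesssim|g_1(s,y)|^2+|g_2(s,y)|^2$.
\end{proof}

By \eqref{column}, \eqref{trans} and part (c) with $k=p_0$ and $B=\R^2$, we have $\int|\cF_\sigma|\,dv\lesssim D\ell M$. So the terms $\sigma<\kappa$ contribute $O(\kappa^{1/2}D\ell M)$ to \eqref{CS}. It remains to prove that
\begin{equation}\label{goal}
\sigma\int|\cF_\sigma(v)|\,dv\lessapprox\frac\kappa m\,D\ell M+\|H\|_{L^2(\Omega)}^2+\la^{300}\qquad(\kappa\le\sigma\le1).
\end{equation}

\subsection{Transversality}
Let $z_k=(x_k,y_k)$ denote the frequency of the $k$-th factor in \eqref{form}. The weight $\chi(w)\chi(w+v)$ has Fourier support in the ball of radius $2\nu$. After any decomposition of the factors in frequency, a term therefore vanishes unless its supports contain points with
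$$
y_1+y_2=y_3+y_4,\quad|x_1+x_2-x_3-x_4|\le2\nu,\quad|x_1y_1+x_2y_2-x_3y_3-x_4y_4|\le2\nu .
$$
Eliminating $z_3$, we find that, with an absolute constant,
\begin{equation}\label{Gamma}
\Gamma:=(x_1-x_4)(y_2-y_4)+(x_2-x_4)(y_1-y_4)=O(\nu).
\end{equation}
On the other hand,
\begin{equation}\label{det}
\det(z_1-z_4,z_2-z_4)=2(x_1-x_4)(y_2-y_4)-\Gamma .
\end{equation}

Let $c$ be a small dyadic absolute constant and $b_0:=\nu/(c\sigma)$. Using \eqref{GK}, we localize $x_1$ and $x_4$ to dyadic intervals $K$ and $K'$, in a Whitney decomposition stopped at scale $b_0$. This gives
$$
\cF_\sigma=\cF_\sigma^{\rm near}+\sum_{b\ge b_0}\cF_{\sigma,b}.
$$
Here $\cF_\sigma^{\rm near}$ collects the equal or adjacent intervals of length $b_0$, and $\cF_{\sigma,b}$ the pairs $K\backsim K'$ of length $b$. The decomposition is legitimate: by \eqref{trans} and \eqref{column} the form is bounded on $L^2$ in each of its four data, so we may first restrict to $K,K'\subset[-2^n,2^n)$ and then let $n\to\infty$.

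In $\cF_{\sigma,b}$ we subdivide further. We split $K\times I_1$ into rectangles $\tau_1$ of size $cb\times c$. We split $\R\times J$ and $K'\times J'$ into rectangles $\tau_2$ and $\tau_4$ of size $c\sigma b\times c\sigma$. The third factor is not decomposed. We keep only those triples for which \eqref{Gamma} holds at some points of the supports.

Recall that $|y_1-y_4|\sim1$ and $\nu\le c\sigma b$. For a triple that is kept, we thus have $|x_2-x_4|\lesssim\sigma b$ and $\Gamma=O(c\sigma b)$ at all points of the supports, with absolute constants independent of $c$. Also $|x_1-x_4|\ge b/2$ and $|y_2-y_4|\ge\sigma$. If $c$ is small, \eqref{det} yields
\begin{equation}\label{transversal}
|\det(z_1-z_4,z_2-z_4)|\ge\sigma b/2 .
\end{equation}
Each small rectangle occurs in $O(1)$ of these triples. Summing over them, we may write
$$
\cF_{\sigma,b}(v)=\iint\chi(w)\chi(w+v)\,\overline{u_1}\,\Theta_b\,d\eta\,dw,\qquad\Theta_b:=\sum u_{1,\tau_1}u_{2,\tau_2}\overline{u_{2,\tau_4}} .
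$$

\subsection{The transversal terms}
Let $t_0$ be the second coordinate of the center of $Q$. Then
$$
\omega(w)\omega(w+v)\lesssim(1+|w_2-t_0|/\ell)^{-2}(1+|v_2|/\ell)^{-2}.
$$
By \eqref{transversal}, Lemma \ref{trilinear} applies to each term of $\Theta_b$. The sum of the resulting products of $L^2$ norms is
$$
\lesssim\sum_{|K|=b}\fm_1^v(K^*)^{1/2}\fm_2^v(K^*)\lesssim\Big(\sum_{|K|=b}\fm_1^v(K^*)\fm_2^v(K^*)\Big)^{1/2}\|G_2^v\|_2 .
$$
Cauchy--Schwarz in $v$ and Lemma \ref{averages} (a), (b) now give
\begin{equation}\label{Theta}
\sigma\iiint\omega(w)\omega(w+v)|\Theta_b|\,d\eta\,dw\,dv\lesssim\log^{C'}(2+b\ell)\,\min\Big(\frac1b,\frac Lm\Big)^{1/2}D^{1/2}\ell M .
\end{equation}
For the remaining factor we have the pointwise bound
\begin{equation}\label{sup}
|u_1(w,\eta)|\le m^{-1/2}\big(X|g_1|^2(w)\,X|g_1|^2(w+v)\big)^{1/2}\le m^{-1/2}.
\end{equation}
By \eqref{Theta} and \eqref{sup}, all $b>\la^{-20}$ together contribute to \eqref{goal} an amount
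$$
\lessapprox\la^{10}m^{-1/2}D^{1/2}\ell M\lesssim(\kappa/m)D\ell M.
$$

There are $\lessapprox1$ other values of $b$. Fix one, and put $B:=\{w\in\Omega:H(w)>D\}$. If neither $w$ nor $w+v$ lies in $B$, then \eqref{chi}, \eqref{sup} and (iv) imply
$$
\chi(w)\chi(w+v)|u_1|\lesssim m^{-1/2}D\,\omega(w)\omega(w+v).
$$
By \eqref{Theta}, these pairs contribute $\lessapprox m^{-1}D^{3/2}\ell M\le(\kappa/m)D\ell M$.

For the other pairs, let $k:=p_0+\sum_tp_t$, where $t$ runs over the dyadic numbers in $[\la^{20},\rho]$. The kernels of Lemma \ref{square} satisfy $k_\beta\lesssim k$ for $\nu\le\beta\le\la^{-20}$. Since $|\Theta_b|\lesssim\sup_{\tau_1}|u_{1,\tau_1}|\sum_\tau|u_{2,\tau}|^2$, that lemma and \eqref{column} give
$$
\int|u_1\Theta_b|\,d\eta\lessapprox P_1^v(w)P_2^v(w).
$$
By Lemma \ref{averages} (c) and (iv), the pairs with $w\in B$ or $w+v\in B$ thus contribute $\lessapprox\int_B(D+H)^2\lesssim\|H\|^2_{L^2(\Omega)}$.

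\subsection{The terms close to a line}
In $\cF_\sigma^{\rm near}$ we localize also $x_2$ and $x_3$ to dyadic intervals of length $b_0$. By \eqref{Gamma} and the relation between the $x_k$, only intervals $K_1,\dots,K_4$ at mutual distance $O(b_0)$ contribute. With $c_K(w,y):=|(G^v)_K(\pi_yw,y)|$, we get
$$
|\cF_\sigma^{\rm near}(v)|\le\sum_{K_1,\dots,K_4}\iint\chi(w)\chi(w+v)\prod_{k=1}^4c_{K_k}(w,y_k)\,d\mathbf y\,dw .
$$
Lemma \ref{square} and \eqref{norms} show that $\sum_Kc_K^2\lesssim\la^{-10}$ everywhere. If $y\in I_{i_0}\setminus Y(w)$, then $G^v(\cdot,y)$ vanishes a.e.\ within distance $\rho$ of $\pi_yw$. Since $\nu\rho=L$, the same lemma with $n$ large then gives $\sum_Kc_K(w,y)^2\lesssim\la^{1000}$. As $\int\chi\lesssim\ell^2$, the quadruples containing such a $y$ contribute $O(\la^{300})$ to \eqref{goal}.

In the remaining quadruples, both entries from $I_{i_0}$ lie in $Y(w)$. We bound the product by
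$$
c_{K_1}(w,y_1)^2c_{K_4}(w,y_4)^2+c_{K_2}(w,y_2)^2c_{K_3}(w,y_3)^2 .
$$
In each term, once the two variables that appear are fixed, the third integration variable is confined to a set of measure $|Y(w)|$. By (iii) and \eqref{chi}, $\chi(w)|Y(w)|\lesssim L\rho D/\kappa$ for all $w\in\R^2$. So \eqref{trans} and Lemma \ref{averages} (b) bound the contribution to \eqref{goal} by a constant times
$$
\sigma\,\frac{L\rho D}{\kappa}\int\sum_{|K|=b_0}\fm_1^v(K^*)\fm_2^v(K^*)\,dv\lessapprox\frac{\sigma\rho b_0\,D}{\kappa m}\,D\ell M\lessapprox\frac\kappa m\,D\ell M .
$$
In the last step we used $\sigma\rho b_0=L/c$ and $D\le\kappa^2$. This proves \eqref{goal}, and with it Theorem \ref{local}. \qed

\section{The decomposition into types and proof of Theorem \ref{bilinear}}\label{decomp}

Let $\hat g_i=f_i$. Then $|g_i|\le1$, $\|g_i(\cdot,y)\|_2\le1$ and $\|g_i\|_2^2\le\mu$. We choose
$$
\kappa:=\la^{4/5}\mu^{1/5}\in[\la,1],
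$$
so that
\begin{equation}\label{balance}
\la^{-2}\kappa^{-2}\mu^2=\la^{-4}\kappa^{1/2}\mu^{3/2}=\la^{-18/5}\mu^{8/5}.
\end{equation}
Since $\varepsilon$ is arbitrary, it suffices to show that the level set has measure $\lessapprox\la^{-18/5}\mu^{8/5}$.

\subsection{Types and densities}
Let $\ell_0\in(\la/2,\la]$ be dyadic and $\ell_j:=L^j\ell_0$. Let $N\lesssim1$ be the first index with $\ell_N\ge\la^{-4}$.

Given $(s,y)$ and $0\le j\le N$, integrate $|g_i(\cdot,y)|^2$ over the dyadic interval of length $\ell_j$ containing $s$, and round the result up to the nearest number in $\{\kappa,2\kappa,4\kappa,\dots\}$. We call the resulting sequence the \emph{type} of $(s,y)$. It is non-decreasing, begins with $\kappa$, and is bounded by $2$. The number of types is at most $(C\log(1/\la))^{N+1}$.

Split $g_1$ and $g_2$ according to type. It suffices to fix types $(m_{1,j})_j$ and $(m_{2,j})_j$, with corresponding parts $F_1$ and $F_2$, and to estimate the measure of
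$$
Z:=\{|T_hF_1|>\la',\ |T_hF_2|>\la'\},\qquad\la':=\la\,(C\log(1/\la))^{-N-1}.
$$

Let $F_{i,j}$ be the restriction of $g_i$ to the points whose type agrees with the given one in all entries with index $\ge j$. Let $j_i$ be the last index with $m_{i,j_i}=\kappa$. The following facts are immediate.
\begin{itemize}
\item $|F_{i,j}|\le|F_{i,j+1}|$, and $F_{i,j}=F_i$ for $j\le j_i$.
\item $F_{i,j}(\cdot,y)$ is the restriction of $g_i(\cdot,y)$ to a union of dyadic intervals of length $\ell_j$. The integral of $|F_{i,j}(\cdot,y)|^2$ over each of them is at most $m_{i,j}$, and exceeds $m_{i,j}/2\ge\kappa$ if $j>j_i$.
\end{itemize}
We also put $\ell_{-1}:=0$, $F_{i,-1}:=F_i$ and $m_{i,-1}:=\kappa$, and define the \emph{densities}
$$
\de_{i,j}:=X\big(|F_{i,j}|^2*p_{\ell_j}\big),\qquad-1\le j\le N .
$$
By \eqref{trans} and the slow variation of the Poisson kernel,
\begin{equation}\label{dens}
\int\de_{1,j}\,\de_{2,j'}\le\mu^2,\qquad\de_{i,j}(w')\sim\de_{i,j}(w)\ \text{ if }|w-w'|\le2\ell_j,
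\end{equation}
with absolute constants.

\begin{lem}\label{high}
For $-1\le j<N$, the function $\Delta_{i,j}:=X\big(|F_{i,j}|^2*(p_{\ell_j}-p_{\ell_{j+1}})\big)$ satisfies
$$
\Delta_{i,j}\ge\de_{i,j}-\de_{i,j+1}\qquad\text{and}\qquad\|\Delta_{i,j}\|_2^2\lesssim L\,m_{i,j}\,\mu .
$$
\end{lem}

\begin{proof}
The first claim follows from $|F_{i,j}|\le|F_{i,j+1}|$. For the second, let $\Phi:=|F_{i,j}|^2*p_{\ell_j}$, so that $\|\Phi\|_1\le\mu$. We have $\Phi\lesssim m_{i,j}/\ell_j$ if $j\ge0$, and $\Phi\le1$ if $j=-1$. In both cases $\ell_{j+1}\|\Phi\|_\infty\lesssim Lm_{i,j}$. Since $(1-e^{-2\pi(\ell_{j+1}-\ell_j)|x|})^2\lesssim\ell_{j+1}|x|$, formula \eqref{xray} gives $\|\Delta_{i,j}\|_2^2\lesssim\ell_{j+1}\|\Phi\|_2^2\lesssim Lm_{i,j}\mu$.
\end{proof}

\subsection{Selection of the scale}
By \eqref{column}, $Z$ lies above the set of $w$ with $\de_{1,-1}(w)>\la'^2$. Let $A$ be a large absolute constant. For each such $w$, choose $(i,j)$ maximizing $A^j\de_{i,j}(w)$, and choose the dyadic number $D$ with $D/2<\de_{i,j}(w)\le D$. Then $\la^3\le D\le1$. In particular $j<N$, because $\de_{i,N}\le\la^4$.

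There are $\lessapprox1$ triples $(i,j,D)$. We fix one, with $i=1$ by symmetry. Let $W$ be the corresponding set of points $w$, and $Z_W:=Z\cap(W\times\R)$. On $W$ we have
\begin{equation}\label{onW}
\de_{1,j}\sim D,\qquad\de_{1,j+1}\le\de_{1,j}/A,\qquad\de_{i',j'}\lesssim D\ \text{ for all }i',j' .
\end{equation}

\noindent{\bf Case 1: $D>\kappa^2$.} By \eqref{column} and \eqref{dens},
$$
\la'^2|Z_W|\le\int_W\de_{2,-1}\lesssim D^{-1}\int\de_{1,j}\de_{2,-1}\le\kappa^{-2}\mu^2 ,
$$
which suffices by \eqref{balance}.

\smallskip
In the other cases $D\le\kappa^2$. By \eqref{balance} it is then enough to show that
\begin{equation}\label{L4}
\int_{W\times\R}|T_hF_1\,T_hF_2|^2\lessapprox\kappa^{1/2}\mu^{3/2}.
\end{equation}

\noindent{\bf Case 2: $D\le\kappa^2$ and $j\le j_1$.} Here $m_{1,j}=\kappa$, so Lemma \ref{high} and \eqref{onW} give $D^2|W|\lessapprox\kappa\mu$. By \eqref{column}, the integral in \eqref{L4} is at most $\mu\int_W\de_{1,-1}\de_{2,-1}\lessapprox\kappa\mu^2$, which is better than required.

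\smallskip
\noindent{\bf Case 3: $D\le\kappa^2$ and $j>j_1$.} Here we use Theorem \ref{local}.

\subsection{Reduction to the local estimate}
Put
$$
\ell:=\ell_j,\qquad m:=m_{1,j},\qquad j_*:=\min(j_1,j_2),\qquad\rho:=\ell_{j_*}.
$$
These parameters lie in the ranges required in Theorem \ref{local}. Let $Q$ run over the dyadic squares of side $\ell$ that meet $W$. If $A$ is large enough, \eqref{dens} and \eqref{onW} show that $\de_{1,j}\sim D$ and $\de_{1,j+1}\le\de_{1,j}/2$ on all of $Q$. By Lemma \ref{high},
\begin{equation}\label{count}
\sum_Q(D\ell)^2\lessapprox m\mu .
\end{equation}
In particular there are $O(\la^{-10})$ such squares.

Let $g_i^Q(\cdot,y)$ be the restriction of $F_i(\cdot,y)$ to the $O(1)$ dyadic intervals of length $\ell$ that meet $\pi_yQ$. Then $T_hg_i^Q=T_hF_i$ on $Q\times\R$. The number $M_Q:=\|g_2^Q\|_2^2$ satisfies $M_Q\lesssim\ell\,\de_{2,j}(w)$ for all $w\in Q$. By \eqref{onW} and \eqref{dens},
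\begin{equation}\label{MQ}
\sum_QM_Q^2\lesssim\sum_QD\ell M_Q\lesssim\int\de_{1,j}\de_{2,j}\le\mu^2 .
\end{equation}

We verify the hypotheses of Theorem \ref{local} for $g_1^Q$, $g_2^Q$ and $V=W\cap Q$.

(i) Clearly $\|g_1^Q(\cdot,y)\|_2^2\lesssim m$. If $g_1^Q(\cdot,y)\ne0$, then $|F_{1,j}(\cdot,y)|^2$ has integral greater than $m/2$ over an interval of length $\ell$ meeting $\pi_yQ$. So the set $Y$ of these $y$ satisfies $m|Y|\lesssim\ell\,\de_{1,j}(w)\lesssim D\ell$, for any $w\in Q$.

(ii) The function $g_1^Q(\cdot,y)$ is the restriction of $g_1(\cdot,y)$ to a union of dyadic intervals of length $\rho$. Apply Lemma \ref{flat}.

(iii) Choose $i_0$ with $j_{i_0}=j_*$, and let $w\in\Omega$. If $y\in Y(w)$, then $|F_{i_0,j_*+1}(\cdot,y)|^2$ has integral greater than $\kappa$ over an interval of length $L\rho$ within distance $\rho$ of $\pi_yw$. Hence $\kappa|Y(w)|\lesssim L\rho\,\de_{i_0,j_*+1}(w)\lesssim L\rho D$, by \eqref{dens} and \eqref{onW}.

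(iv) For $k\le j_*$ we have $F_{i,k}=F_i$ and $m_{i,k}=\kappa$. Telescoping, and convolving in $w_1$, we obtain for $0\le t\le\rho$
$$
X(|F_i|^2*p_t)=X(|F_i|^2*p_{\rho+t})+\sum_{k=-1}^{j_*-1}\Delta_{i,k}*p_t .
$$
On $\Omega$ the first term is $\lesssim\de_{i,j_*}\lesssim D$. So (iv) holds with
$$
H:=\sum_{i=1,2}\ \sum_{k=-1}^{j_*-1}\ \sup_{t\ge0}|\Delta_{i,k}|*p_t .
$$
This function does not depend on $Q$. The maximal theorem and Lemma \ref{high} give $\|H\|_2^2\lessapprox\kappa\mu$.

The sets $\Omega$ belonging to the different squares have bounded overlap. Summing the conclusion of Theorem \ref{local} over $Q$ by Cauchy--Schwarz, we find that the integral in \eqref{L4} is
$$
\lessapprox\Big(\frac\kappa m\sum_Q(D\ell)^2\Big)^{1/2}\Big(\sum_QM_Q^2\Big)^{1/2}+\Big(\sum_QD\ell M_Q\Big)^{1/2}\|H\|_2+\la^{90}.
$$
By \eqref{count} and \eqref{MQ} this is $\lessapprox\kappa^{1/2}\mu^{3/2}$. Theorem \ref{bilinear} is proved. \qed

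\section{From bilinear to linear estimates: proof of Theorem \ref{main}}\label{linear}

The class of measurable $h$ is invariant under affine changes of $y$ and dilations of $x$, and we use this freely. In a first step we treat sets of bounded fibre length.

\begin{lem}\label{fibre}
Let $|f|\le1$ have bounded support. Assume that each set $\{x:f(x,y)\neq0\}$ has measure at most $\alpha$, and that $f(\cdot,y)=0$ for $y$ outside a set $Y$ of measure at most $\mu$. Then
$$
\|\ext_hf\|_r\lesssim_r(\alpha\mu)^{1-2/r}\qquad\text{for } r>18/5 .
$$
\end{lem}

\begin{proof}
By scaling we may assume $\alpha=\mu=1$. Since $|\ext_hf|\le1$, it suffices to prove that $|\{|\ext_hf|>\la\}|\lesssim\la^{-r}$ for every $r\in(18/5,4)$.

Write $r=(1-\theta)(18/5+\varepsilon)+4\theta$. For small $\varepsilon$ we have $\gamma:=\theta-\varepsilon(1-\theta)>0$. Taking a geometric mean with \eqref{easy}, we may replace the bound in Theorem \ref{bilinear} by
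\begin{equation}\label{gain}
C_r\,\la^{-r}\mu^{r-2+\gamma}.
\end{equation}

Let $a(\sigma):=c_0\min(\sigma,1/\sigma)^{\gamma'}$, where $0<r\gamma'<\min(\gamma,r-3)$, and where $c_0$ is so small that the sum of $a(\sigma)$ over all dyadic $\sigma$ is at most $1/8$. Put $f_J:=1_J(y)f$. Given $\xi$, call a dyadic interval $J$ \emph{large} if $|\ext_hf_J(\xi)|>\la\,a(|J|)$.

We claim that if $|\ext_hf(\xi)|>\la$, then there are two large intervals $J\backsim J'$. Suppose not. Start from two adjacent dyadic intervals which cover the $y$-support of $f$, pass to their children, keep only the large ones, and repeat. At each stage at most two intervals survive, and they are adjacent. Their contribution to $\ext_hf(\xi)$ tends to $0$, while all discarded intervals together contribute at most $4\la\sum a(\sigma)\le\la/2$. This contradiction proves the claim.

Let $J\backsim J'$ have length $\sigma$, and put $\mu_{J,J'}:=\max(|Y\cap J|,|Y\cap J'|)\le\min(\sigma,1)$. Rescale $y$ by $\sigma$. By \eqref{gain}, the set of $\xi$ for which both intervals are large has measure
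$$
\lesssim\sigma^{-2}\Big(\frac{\la a(\sigma)}{\sigma}\Big)^{-r}\Big(\frac{\mu_{J,J'}}\sigma\Big)^{r-2+\gamma}\le(\la a(\sigma))^{-r}\min(\sigma^{r-3},\sigma^{-\gamma})\,\mu_{J,J'}.
$$
For fixed $\sigma$ we have $\sum_{J\backsim J'}\mu_{J,J'}\lesssim1$, and the sum over $\sigma$ converges by the choice of $\gamma'$.
\end{proof}

In a second step we sum over the fibre lengths. Let $f,f'$ be as in Lemma \ref{fibre}, with data $(\alpha,\mu,Y)$ and $(\alpha',\mu',Y')$. Plancherel's theorem in $\eta$, Minkowski's inequality and the change of variables used for \eqref{trans} give
$$
\|\ext_hf\,\ext_hf'\|_2^2\le\alpha\alpha'\int\Big(\int_{Y'}1_Y(t-y)\,|t-2y|^{-1/2}dy\Big)^2dt .
$$
The inner integral is $O(\mu'^{1/2})$, and its integral in $t$ is $O(\mu'\mu^{1/2})$. By symmetry,
\begin{equation}\label{offdiag}
\|\ext_hf\,\ext_hf'\|_2\lesssim(\alpha\mu\,\alpha'\mu')^{1/2}\min(\mu/\mu',\mu'/\mu)^{1/4}.
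\end{equation}

We can now prove Theorem \ref{main}. By interpolation with the trivial $L^1\to L^\infty$ bound we may assume $18/5<r<4$. We may also assume that $f$ is bounded and has bounded support.

Let $E_k:=\{2^{k-1}<|f|\le2^k\}$, and let $Y_{k,j}$ be the set of $y$ for which the fibre $\{x:(x,y)\in E_k\}$ has measure in $(2^{j-1},2^j]$. For $n=(j,l)\in\mathbb Z^2$, let $\mathcal K_n$ be the set of $k$ with $2^{l-1}<|Y_{k,j}|\le2^l$, and put
$$
f_n:=\sum_{k\in\mathcal K_n}f\,1_{E_k\cap(\R\times Y_{k,j})},\qquad c_n:=2^{(j+l)/q}\sum_{k\in\mathcal K_n}2^k .
$$
Then $f=\sum_nf_n$ almost everywhere. The sum defining $c_n$ is at most twice its largest term, so $\sum_nc_n^q\lesssim\|f\|_q^q$.

Since $1/q=1-2/r$, Lemma \ref{fibre} gives
\begin{equation}\label{pieces}
\|\ext_hf_n\|_p\lesssim_p2^{(j+l)(2/r-2/p)}c_n\qquad(p>18/5).
\end{equation}
Let $n'=(j',l')$. H\"older's inequality and \eqref{pieces}, with two exponents on either side of $r$, bound $\|\ext_hf_n\ext_hf_{n'}\|_{r/2}$ by $2^{-c|(j+l)-(j'+l')|}c_nc_{n'}$ for some $c>0$. Alternatively, we may estimate this product in $L^{p/2}$ by \eqref{pieces}, for some $p\in(18/5,r)$, and in $L^2$ by \eqref{offdiag}. This gives the bound $2^{-c|l-l'|}c_nc_{n'}$. Hence, with a smaller $c$,
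$$
\|\ext_hf_n\,\ext_hf_{n'}\|_{r/2}\lesssim2^{-c|n-n'|}c_nc_{n'}.
$$

Finally, $r<4$ implies $|\ext_hf|^r\le\big(\sum_n|\ext_hf_n|^{r/4}\big)^4$. Expand the fourth power, and in each term apply Cauchy--Schwarz, pairing the two indices that are farthest apart. Since $r\ge q$, we obtain
$$
\|\ext_hf\|_r^r\lesssim\sum_{n_1,\dots,n_4}2^{-\frac{cr}4\max_{a,b}|n_a-n_b|}\prod_{a=1}^4c_{n_a}^{r/4}\lesssim\sum_nc_n^r\lesssim\|f\|_q^r .
$$
All constants depend only on $r$, so Theorem \ref{main} follows. \qed

\end{document}
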